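\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts,times,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\par\smallskip\noindent\emph{Proof.}}{\hfill$\square$\par\medskip}

\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\cD{{\mathscr D}}
\def\cE{{\mathscr E}}
\def\cF{{\mathscr F}}
\def\cK{{\mathscr K}}
\def\cL{{\mathscr L}}
\def\cM{{\mathscr M}}
\def\cR{{\mathscr R}}
\def\cO{{\mathscr O}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fc{{\mathfrak c}}
\def\la{\lambda}
\def\ve{\varepsilon}
\def\vs{\varsigma}
\def\ot{\otimes}
\def\dens{\operatorname{dens}}
\def\hgt{\operatorname{ht}}
\def\ord{\operatorname{ord}}
\def\Gal{\operatorname{Gal}}
\def\Spec{\operatorname{Spec}}
\def\SL{{\mathrm{SL}}}
\def\Nm{{\mathrm N}}
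\def\reg{{\mathrm{reg}_{\mathrm{syn}}}}
\def\Ross{{\xi_{\mathrm{Ross}}}}
\def\ol#1{\overline{#1}}
\def\ul#1{\underline{#1}}
\def\wh#1{\widehat{#1}}
\def\Defn{\par\medskip\noindent\fbox{Def.}\quad}

\begin{document}
\title{Non-vanishing of $p$-adic regulators of singular K3 surfaces and of non-critical $p$-adic $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, on all but finitely many singular K3 surfaces in Asakura's hypergeometric family, the syntomic regulator of the higher Ross symbol is non-zero for most ordinary primes. We also prove that a non-critical value of Katz's $p$-adic $L$-function is a unit for most split primes $p$, after twisting by any ring class character of sufficiently large $\ell$-power conductor. Both follow from a linear independence theorem modulo $p$ for primitives of modular forms at CM points.
\end{abstract}

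\section{Introduction}
Asakura \cite{As1}, \cite{As2} attaches to the K3 surface
\[
X_\alpha:(1-x_0^2)(1-x_1^2)(1-x_2^2)=\alpha
\]
the {\it higher Ross symbol}
\[
\Ross=\left\{\frac{1-x_0}{1+x_0},\frac{1-x_1}{1+x_1},\frac{1-x_2}{1+x_2}\right\}
\]
in $K_3$, and computes its syntomic regulator at an ordinary prime $p>3$:
\begin{equation}\label{intro-eq}
\frac{\langle\reg(\Ross),\eta\rangle}{\langle\omega,\eta\rangle}
=8\cF^{(\sigma)}_{\frac12,\frac12,\frac12}(t)|_{t=\alpha}
\end{equation}
(\cite[Theorems 5.5 and 6.7]{As2}). Here $\omega$ is the regular $2$-form, $\eta$ is the unit root vector, and $\cF^{(\sigma)}_{\ul a}$ is the $p$-adic hypergeometric function of logarithmic type. Suppose that $X_\alpha$ is singular, that is, of Picard number $20$. Then the $p$-adic Beilinson conjecture of Perrin-Riou \cite{PR} relates such regulators to non-critical values of $p$-adic $L$-functions of Hecke characters. Bannai and Kings \cite{BK} proved a formula of this kind for Eisenstein classes on powers of CM elliptic curves.

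One expects the two sides of such a formula to be non-zero, and the formula does not show this. Over $\C$ the non-vanishing comes from the Euler product, which has no $p$-adic counterpart. A given prime can be tested by computation, but to treat infinitely many $p$ is a problem like that of non-Wieferich primes. For $\zeta_p(3)$ it was solved only recently, by Bachmann \cite{Ba} with a method of Matsusaka \cite{Ma}. We know of no earlier result of this sort for the regulators of K3 surfaces.

\medskip

This paper proves the non-vanishing for most ordinary primes in two settings. The first is the family above. A singular fiber $X_\alpha$ comes from a CM point of some discriminant $D<0$, and apart from finitely many, its ordinary primes are those split in $\Q(\sqrt D)$. Give each prime $p$ the mass $1$, shared equally among the embeddings $\Q(\alpha)\to\ol\Q_p$.

\medskip\noindent
{\bf Theorem A} (=Theorem \ref{K3-thm}). {\it The ordinary places at which \eqref{intro-eq} is not a $p$-adic unit have upper density $O_\ve(|D|^{-1/16+\ve})$.}

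\medskip\noindent
The same holds for the three other hypergeometric functions which occur in the regulators of K3 surfaces in \cite[\S 6.4]{As2}.

The second result concerns individual $L$-values, at all places above $p$ at once. Let $\psi$ be a Hecke character of an imaginary quadratic field $K$, of infinity type $(a,b)$ with $a\geq2$ and $b\geq1$. The value $L(\psi^{-1},0)$ is non-critical. For $p$ split in $K$ and $\iota:\ol\Q\to\ol\Q_p$, its $p$-adic counterpart is the value $L_\iota(\psi)$ of Katz's $p$-adic $L$-function. This covers every CM newform of weight $w\geq2$ at every integer $n\geq w$. The type $(2,1)$ corresponds to $K_2$ of CM elliptic curves, and $(3,1)$ to $K_3$ of singular K3 surfaces.

\medskip\noindent
{\bf Theorem B} (=Theorem \ref{L-thm}). {\it Let $\ell$ be a prime and $\ve>0$. There is $r_0$ with the following property. For any finite set of ring class characters $\chi$ of conductors $\ell^r$ with $r\geq r_0$, all the values $L_\iota(\psi\chi)$ are units, for every $\iota$ and every split prime $p$ outside a set of upper density $<\ve$.}

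\medskip\noindent
For critical values and a fixed $p$, such twists were studied by Hida \cite{Hi} and Hsieh \cite{Hs}. Their arguments let the conductor grow after $p$ is chosen. In Theorem B the character is fixed and $p$ grows.

Both theorems allow finitely many exceptions, which we do not determine. In particular they do not decide the seven rational values of $\alpha$ in \cite[Conjecture 6.8]{As2}, and we do not prove the identities conjectured there.

\medskip

The common source of the two results is Theorem \ref{main}. Modulo $p$, the numbers in question are built from values at CM points of a primitive $\theta^{-b}g$ of a modular form $g$. At each CM point we take the formal solution of the differential equation of the Eichler integral of $g$. This solution does not depend on $p$. If the values of the primitive vanish modulo $p$, then the reductions of all these solutions lie, to order $p$, on one subvariety cut out by equations of degree $O(p)$. A determinant of their Taylor coefficients is then divisible by a high power of $p$. The codimension of the subvariety exceeds the dimension of the base, and this makes the divisibility outweigh the heights of the CM points.

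The idea of collecting the coranks of one determinant at many large primes is that of \cite{Ma} and \cite{Ba}, who use explicit matrices and a numerical inequality. Here a dimension count replaces the numerical inequality. The size and zero estimates are of the kind familiar from $G$-functions (\cite{An}, \cite{BB}). In \S\ref{L-sect} we use the Galois averaging of Sinnott \cite{Si}, in the way Hida applies it to CM points, and a quantitative form of Edixhoven's argument for the Andr\'e--Oort conjecture \cite{Ed}.

\section{Modular Forms modulo $p$}
\subsection{Densities}
We fix $\ol\Q\subset\C$. The letter $\iota$ denotes an embedding $\ol\Q\to\ol\Q_p$ for some prime $p$, and ``modulo $\iota$'' refers to the induced reduction to $\ol\F_p$. Let $f(\iota)\geq0$ depend only on the restriction of $\iota$ to a number field $M$. We write $f_p$ for its mean over the embeddings $M\to\ol\Q_p$, and put
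\[
\dens(f):=\limsup_{X\to\infty}\frac1{\pi(X)}\sum_{p\leq X}f_p .
\]
The density of a set of $\iota$'s is that of its characteristic function. If $f$ is bounded, the prime number theorem gives
\begin{equation}\label{dens-eq}
\dens(f)\leq\limsup_{X\to\infty}\frac1X\sum_{p\leq X}f_p\log p .
\end{equation}
We write $\hgt$ for the absolute logarithmic height. For $\ul a=(a_0,\ldots,a_d)$ we put $F_{\ul a}(t)=\sum_n(a_0)_n\cdots(a_d)_n\,t^n/n!^{d+1}$, and $[F_{\ul a}]_{<p}$ denotes its part of degree $<p$.

\subsection{Algebraic modular forms and their primitives}\label{form-sect}
Let $q=\exp(2\pi i\tau)$ and $\theta=q\frac d{dq}$. Let $\la=16q^{1/2}-\cdots$ be Legendre's modular function, and put
\[
e:=F_{\frac12,\frac12}(\la)=\Big(\sum_{n\in\Z}q^{n^2/2}\Big)^2,\qquad
\rho:=\frac{\la(1-\la)}2,\qquad \partial:=\frac d{d\la}.
\]
The form $e$ has weight $1$ on $\Gamma(4)$ and has no zero in the upper half plane. One has the classical identities
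\[
\theta=\rho e^2\partial,\qquad \partial(\rho\,\partial e)=e/8 .
\]

Fix a number field $M_0$ and a finite extension $\cK\subset M_0((q^{1/N}))$ of $M_0(\la)$, of degree $\kappa$. A {\it form of weight} $k\in\Z$ is a series $g=g^\circ e^k$ with $g^\circ\in\cK$. Write $\cK=M_0(\la,x)$ with $x$ integral over $\cO_{M_0}[\la]$. Choose a non-zero $\Delta\in\Z[\la]$ divisible by $\la(1-\la)$ and by the discriminant of $x$, and put
\[
Y:=\Spec M_0[\la,\Delta^{-1},x].
\]
This curve is geometrically irreducible and \'etale over the $\la$-line. By enlarging $\Delta$, we can make any finitely many elements of $\cK$ regular on $Y$.

If $p$ is large, the $q$-expansion of $x$ is $\iota$-integral by Eisenstein's theorem, and the smooth completion of $Y$ has good reduction. The function field of the reduction is $\cK_\iota=\ol\F_p(\la,x)\subset\ol\F_p((q^{1/N}))$. A {\it form modulo $\iota$} of weight $k$ is $h=h^\circ e^k$ with $h^\circ\in\cK_\iota$. We write $\deg h^\circ$ for the degree of the polar divisor. Put
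\[
A_p:=[F_{\frac12,\frac12}]_{<p}(\la)\bmod p,\qquad \vs_p:=\rho\,\partial A_p/A_p .
\]
The zeros of $A_p$ are the supersingular values of $\la$. Since $e\equiv A_pe^p$, the operator $\theta$ takes a form $h$ modulo $\iota$ of weight $k$ to one of weight $k+2$, with
\begin{equation}\label{theta-eq}
(\theta h)^\circ=\rho\,\partial h^\circ+k\vs_ph^\circ .
\end{equation}
In particular $\deg(\theta h)^\circ\leq2\deg h^\circ+O(p)$.

Fix integers $k>b\geq1$ and a constant $C_0$.

\Defn A form $g$ of weight $k$ is {\it exact} if $g=\theta^{k-1}f$ for some $f\in\C\cK\cdot e^{2-k}$. A {\it primitive} of $g$ at $\iota$ is a form $h$ modulo $\iota$ of weight $k-2b$ such that
\[
\theta^{b+1}h=\theta g,\qquad \deg h^\circ\leq C_0p .
\]

\begin{lem}\label{prim-lem}
Let $4|N$ and $1\leq b\leq k-2$. Let $g\neq0$ be a holomorphic modular form of weight $k$ on $\Gamma(N)$ with coefficients in $M_0\supset\mu_N$, and let $\cK$ be the field of modular functions of level $N$ over $M_0$. Then $g$ is not exact. For a suitable $C_0$ and all large $p$, the form $\theta^{p-1-b}g$ is a primitive of $g$ at $\iota$, and it is regular at the ordinary points of the reduction of $Y$.
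\end{lem}
\begin{pf}
Suppose $g=\theta^{k-1}f$. The operator $\theta^{k-1}$ commutes with the action of $\SL_2(\Z)$ by Bol's identity, and it cannot remove a pole in the upper half plane or at a cusp. So $f$ is holomorphic of negative weight. Hence $f=0$, a contradiction.

We have $\theta^pg\equiv\theta g$, and the regularity follows from \eqref{theta-eq}. It remains to bound the degree, which is the drop in the theta cycle (cf. \cite{Jo}). Write $\theta^ng$ as a polynomial of degree $\leq n$ in $E_2$ whose coefficients are $\iota$-integral holomorphic modular forms. One has
\[
\frac{\partial}{\partial E_2}\theta^ng=\frac{n(n+k-1)}{12}\theta^{n-1}g .
\]
Taking $n=p-k+1$, we see that $\theta^{p-k+1}g$ does not involve $E_2$ modulo $\iota$. It is thus the reduction of a holomorphic form of weight $\leq 2p$, so $\deg(\theta^{p-k+1}g)^\circ=O(p)$. Now apply \eqref{theta-eq} another $k-2-b$ times.
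\end{pf}

\subsection{CM points}
By a {\it CM point} we mean a point $P\in Y(\ol\Q)$ at which the Legendre curve has complex multiplication, together with a number $e(P)\in\ol\Q^\times$. This number amounts to a choice of differential. The value of a form $h$ of weight $k$ at $P$ is $h(P):=h^\circ(P)e(P)^k$, and similarly modulo $\iota$. We call $P$ {\it ordinary at $p$} if $p$ splits in its CM field. If $P$ has discriminant $D$, then
\begin{equation}\label{CM-eq}
[\Q(\la(P)):\Q]\gg_\ve|D|^{1/2-\ve},\qquad \hgt\la(P)\ll_\ve|D|^\ve
\end{equation}
by Siegel's theorem and \cite[Lemma 4.3]{HP}.

\begin{lem}\label{unit-lem}
There is $\vs(P)\in\ol\Q$ such that, for all large $p$ at which $P$ is ordinary and all $\iota$, one has $A_p(\la(P))\not\equiv0$ and $\vs_p(\la(P))\equiv\vs(P)$ modulo $\iota$.
\end{lem}
\begin{pf}
Let $\omega$ be the standard differential of the Legendre family, and put $\dot\omega=\rho\nabla_\partial\omega$. These form a basis of $H^1_{\mathrm{dR}}$ over $\Z[\frac12][\la,\rho^{-1}]$. At $P$, one eigenline of the complex multiplication is spanned by $\omega$. Define $\vs(P)$ so that the other is spanned by $\dot\omega-\vs(P)\omega$.

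The reduction at a large split prime is ordinary. By Dwork \cite{Dw}, its unit root line is spanned modulo $p$ by $\dot\omega-\vs_p\omega$ (cf. \cite[\S4]{As2}). This line is stable under endomorphisms and differs from the line of $\omega$. So it is the reduction of the second eigenline.
\end{pf}

\section{Formal Solutions at CM Points}
\subsection{The ring of Eichler integrals}
Let $g$ be a non-exact form of weight $k$ with $g^\circ$ regular on $Y$. Put
\[
\cR_g:=\ol\Q[Y][u_1,u_2,\dot u_1,\dot u_2,y]/(u_1\dot u_2-u_2\dot u_1-1),
\]
and extend $\partial$ to this ring by
\begin{equation}\label{ode-eq}
\rho\,\partial u_i=\dot u_i,\qquad \partial\dot u_i=u_i/8,\qquad
\rho\,\partial y=g^\circ u_1^{k-1-b}u_2^{b-1}.
\end{equation}
Let $P$ be a CM point and $T=\la-\la(P)$. The Taylor expansion at $P$ extends uniquely to a homomorphism of differential rings $\varphi_P:\cR_g\to\ol\Q[[T]]$ with the initial values
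\[
(u_1,\dot u_1,u_2,\dot u_2,y)|_{T=0}=(e(P),\ \vs(P)e(P),\ 0,\ e(P)^{-1},\ 0).
\]
We call $x,u_1,u_2,\dot u_1,\dot u_2,y$ the {\it generators}.

\begin{lem}\label{inj-lem}
$\varphi_P$ is injective.
\end{lem}
\begin{pf}
Let $\cL\subset\C((T))$ be the field generated over $\C\cK$ by the images of the $u_i$ and $\dot u_i$. It is a Picard--Vessiot field of Legendre's equation. Its group is $\SL_2$, because this is the group over $\C(\la)$ and it is connected. So $\cL$ has transcendence degree $3$ over $\C\cK$, and we must show that $y$ is transcendental over $\cL$.

Suppose not. Taking a trace, we find that $\partial y\in\partial\cL$. Let $V$ be the space of homogeneous polynomials of degree $k-2$ in $u_1,u_2$ over $\C$. Then $\{I\in\cL\mid\rho\,\partial I\in g^\circ V\}$ is a finite dimensional representation of $\SL_2$, and its natural map to $V$ is non-zero. Since $V$ is irreducible, this map has an equivariant section. Let $I_l$ be the image of $u_1^{k-2-l}u_2^l$ under the section. The element
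\[
f^\circ:=\frac1{(k-2)!}\sum_{l=0}^{k-2}(-1)^l\binom{k-2}lu_1^lu_2^{k-2-l}I_l
\]
is invariant, so it lies in $\C\cK$.

By the uniqueness of Picard--Vessiot fields, we may identify $(u_1,u_2)$ with the pair $(e,e\log q)$, which has the same Wronskian. Then $\theta I_l=g\cdot(\log q)^l$. Cauchy's formula for repeated integration gives $\theta^{k-1}(f^\circ e^{2-k})=g$, a contradiction.
\end{pf}

\subsection{Size of the Taylor coefficients}
Let $M\supset M_0$ be a number field over which $P$, $e(P)$ and $\vs(P)$ are defined. For a place $v$ of $M$, let $|\cdot|_v$ extend the usual absolute value on $\Q$, and put $n_v=[M_v:\Q_v]/[M:\Q]$. Let $d_n$ be the least common multiple of the positive integers $\leq n$.

\begin{lem}\label{size-lem}
There are numbers $C_v,R_v\geq1$, almost all equal to $1$, such that the coefficient of $T^n$ in the image of each generator has $v$-adic absolute value at most
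\[
C_vR_v^n\max(1,|d_n|_v^{-k}).
\]
Moreover $\sum_vn_v\log R_v\ll1+\hgt\la(P)$, with a constant independent of $P$.
\end{lem}
\begin{pf}
At an archimedean place the series converge up to the nearest root of $\Delta$. We take for $R_v$ the maximum of $1$ and twice the inverse of this distance. These places contribute $O(1+\hgt\la(P))$.

For the finite places, choose an even integer $N_0$, divisible by the leading coefficient of $\Delta$, such that $\mathfrak B=\cO_{M_0}[N_0^{-1}][\la,\Delta^{-1},x]$ contains $g^\circ$ and is \'etale over $\cO_{M_0}[N_0^{-1}][\la]$. Then $\partial^n/n!$ preserves $\mathfrak B$.

Let $\sum U_nT^n$, with $U_0=1$, be the fundamental matrix for $(u,\dot u)$ at the generic point. The entries of $U_n$ lie in $\Q[\la,\rho^{-1}]$. We can compute this matrix from the solutions
\[
e(\la+T),\qquad e(\la+T)\int_0^T\frac{dT}{(\rho e^2)(\la+T)} .
\]
Both $e$ and $\rho$ are units of $\Z[\frac12]((\la))$, so the entries of $d_nU_n$ lie in this ring. Hence they lie in $\Z[\frac12][\la,\rho^{-1}]$.

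By \eqref{ode-eq}, for $n\geq1$ the $n$-th coefficient of a generator is therefore a polynomial of degree $\leq k$ in the initial values, whose coefficients are the values at $P$ of certain elements of $d_n^{-k}\mathfrak B$. On the other hand, iterating $\partial$ shows that these elements have the form
\[
\frac1{n!\,(N_0\Delta)^{cn}}\sum_{i<\kappa}Q_i(\la)x^i,\qquad Q_i\in\cO_{M_0}[\la],\quad\deg Q_i\leq cn,
\]
with a constant $c$. By Gauss's lemma, for $v\nmid N_0$ we can take
\[
R_v=\max(1,|\la(P)|_v)^c\max(1,|\Delta(\la(P))|_v^{-1})^c .
\]
For $v|N_0$ we multiply this by $|N_0|_v^{-c-1}$. The initial values and the $x(P)^i$ are absorbed in $C_v$.
\end{pf}

\subsection{Reduction modulo $p$}
Put $z=u_2/u_1$ and $\gamma_b=(-1)^{b-1}(b-1)!$. For a primitive $h$ of $g$ at $\iota$, we define
\[
h^*:=\gamma_b\sum_{l=0}^{b-1}\frac{(-z)^l}{l!}\theta^lh+\frac{z^b}b(g-\theta^bh)\ \in\ \cK_\iota[u_1^{\pm1},z],
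\]
where a form $f$ of weight $n$ is read as $f^\circ u_1^n$. The element $h^*$ does not involve $P$, and by \eqref{theta-eq} its coefficients have degree $O(p)$.

\begin{lem}\label{red-lem}
Let $p$ be large in terms of $P$. Suppose that $P$ is ordinary at $p$ and that $h^\circ$ is regular at the reduction of $P$. Then the expansions at $P$ satisfy
\[
\dot u_1=\vs_pu_1,\qquad \dot u_2=\vs_pzu_1+u_1^{-1},\qquad y=h^*-\gamma_bh(P)
\]
in $\ol\F_p[T]/(T^p)$.
\end{lem}
\begin{pf}
The coefficients of $T^n$ with $n<p$ are $\iota$-integral. Their reductions are determined by \eqref{ode-eq} and the initial values. Now $e(P)A_p/A_p(\la(P))$ solves Legendre's equation modulo $p$, and by Lemma \ref{unit-lem} it has the initial values of $u_1$. This gives the first equation. The second follows from the Wronskian relation.

By the first equation, the derivation $\rho u_1^2\partial$ acts on $f^\circ u_1^n$ by the rule \eqref{theta-eq}, so we denote it again by $\theta$. Modulo $T^{p-1}$ we have $\theta z=1$ and $\theta y=gz^{b-1}$. When $\theta$ is applied to $h^*$, the first sum telescopes to $z^{b-1}\theta^bh$. The last term gives $z^{b-1}(g-\theta^bh)$, because $\theta(g-\theta^bh)=0$. Hence $\partial(y-h^*)\equiv0$ modulo $T^{p-1}$, and $y-h^*$ is constant modulo $T^p$. The constant is found at $T=0$, where $y=z=0$.
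\end{pf}

\section{Linear Independence of Primitives at CM Points}
\subsection{Statement}
Let $g_1,\ldots,g_s$ be non-exact forms of weight $k$, with $g_i^\circ$ regular on $Y$. They need not be distinct. Let $\Sigma$ be a finite non-empty set of $s$-tuples $P=(P_1,\ldots,P_s)$ of CM points. Let $\omega(\Sigma)$ be the least degree of a non-zero polynomial which vanishes at $(\la(P_1),\ldots,\la(P_s))$ for all $P\in\Sigma$, and put
\[
H=H(\Sigma):=1+\log\omega(\Sigma)+\max_{P,i}\hgt\la(P_i).
\]

\Defn We call $\iota$ {\it degenerate} for $\Sigma$ if all the $P_i$ are ordinary at $p$, and there are primitives $h_i$ of $g_i$ at $\iota$, regular at all the $P_i$, and a non-zero vector $(c_i)\in\ol\F_p^{\,s}$ such that
\begin{equation}\label{rel-eq}
c_1h_1(P_1)+\cdots+c_sh_s(P_s)=0
\end{equation}
for all $P\in\Sigma$.

\begin{thm}\label{main}
In the following, the constants depend only on $Y$, $k$, $C_0$ and the $g_i$.
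\begin{enumerate}
\item[$(1)$] The degenerate embeddings have density $\ll H\cdot\omega(\Sigma)^{-1/(4s^2)}$.
\item[$(2)$] Suppose that $s=1$ and that $\la$ is injective on $\Sigma$. Let $Z(\iota)$ be the largest proportion of points of $\Sigma$ which are ordinary at $p$ and reduce to zeros of one and the same primitive of $g_1$ at $\iota$. Then $\dens(Z)\ll H^{1/2}|\Sigma|^{-1/8}$.
\end{enumerate}
\end{thm}

If $s=1$, any finite subset of $Y(\ol\Q)$ can be divided into $\kappa$ subsets on which $\la$ is injective. So (2), Lemma \ref{prim-lem} and \eqref{CM-eq} give the following.

\begin{cor}
Let $g$ and $b$ be as in Lemma \ref{prim-lem}. For $p$ split in $\Q(\sqrt D)$, let $f(\iota)$ be the proportion of the CM points of discriminant $D$ at which $\theta^{p-1-b}g$ vanishes modulo $\iota$, and let $f(\iota)=0$ for other $p$. Then $\dens(f)\ll_{g,\ve}|D|^{-1/16+\ve}$.
\end{cor}

\subsection{The determinant}
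Let $\cR=\cR_{g_1}\ot\cdots\ot\cR_{g_s}$, with coordinates $\la_i$ and derivations $\partial_i$. By Lemma \ref{inj-lem}, each $P\in\Sigma$ gives an injection $\varphi_P:\cR\to\ol\Q[[T_1,\ldots,T_s]]$. For an integer $w\geq1$, let $\mu_1,\ldots,\mu_m$ be the products, over the $s$ factors, of the monomials
\[
x^iu_1^{a_1}u_2^{a_2}\dot u_1^{a_3}\dot u_2^{a_4}y^{a_5},\qquad
i<\kappa,\quad a_1a_4=0,\quad a_1+a_2+a_3+a_4+ka_5\leq w .
\]
They form a basis of a free module $\cM\subset\cR$ over $\ol\Q[\la_i,\Delta(\la_i)^{-1}]_{i\leq s}$. By \eqref{ode-eq}, this module is stable under the $\partial_i$. Its rank is $m\asymp w^{4s}$.

We may assume that $\omega(\Sigma)$ is large, and we take the largest $w$ with $m\leq\omega(\Sigma)$. Thus
\[
m\asymp\omega(\Sigma),\qquad w\asymp\omega(\Sigma)^{1/(4s)} .
\]
Let $V_B$ be the span of the $mB^s$ elements $\la_1^{i_1}\cdots\la_s^{i_s}\mu_l$ with $0\leq i_1,\ldots,i_s<B$. We shall let $B\to\infty$ with $\Sigma$ fixed. In the rest of this section, a term $O_\Sigma(1)$ may depend on $\Sigma$ but not on $B$. All other implied constants are independent of $\Sigma$, and the estimates hold for $B$ large in terms of $\Sigma$.

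\begin{lem}\label{zero-lem}
There is an integer $n=s^2mB/\omega(\Sigma)+O_\Sigma(1)$ such that no non-zero $F\in V_B$ has $\varphi_P(F)$ vanishing to order $\geq n$ for all $P\in\Sigma$. In particular $n\asymp B$.
\end{lem}
\begin{pf}
Suppose that such an $F$ exists for some $n>m$. Let $W$ be the span over $\ol\Q(\la_1,\ldots,\la_s)$ of all the derivatives of $F$. It has a basis $F_1,\ldots,F_{m'}$ consisting of derivatives of order $<m$, and $m'\leq m$. Take a non-zero coordinate of $F_1\wedge\cdots\wedge F_{m'}$ with respect to the $\mu_l$. After multiplication by a power of $\prod\Delta(\la_i)$ independent of $B$, it becomes a polynomial $Q$ of degree $\leq mB+O_\Sigma(1)$ in each variable.

We claim that $Q$ has multiplicity $\geq n-m$ at each $P\in\Sigma$. The module $\cM\ot\ol\Q[[T_1,\ldots,T_s]]$ has a horizontal basis $\epsilon_1,\ldots,\epsilon_m$. Since $W$ is stable under the $\partial_i$, we can choose this basis so that $\epsilon_1,\ldots,\epsilon_{m'}$ span $W$ over the field of fractions. The map $\varphi_P$ extends to a horizontal linear form, so it sends the $\epsilon_l$ to constants. It is non-zero on $W$, because $\varphi_P(F)\neq0$. We may therefore arrange that $\varphi_P(\epsilon_1)=1$ and $\varphi_P(\epsilon_l)=0$ for $2\leq l\leq m'$. Then the $\epsilon_1$-coordinate of each $F_i$ is $\varphi_P(F_i)$, which vanishes to order $\geq n-m$. The other coordinates are power series, and the claim follows.

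We now use the Waldschmidt--Skoda inequality (\cite[\S7.5]{Wa}). It says that if a non-zero polynomial of degree $d$ has multiplicity $\geq\nu$ at every point of a finite subset of $\C^s$, then this subset lies on a hypersurface of degree $\leq sd/\nu$. For $Q$ it gives $(n-m)\,\omega(\Sigma)\leq s^2mB+O_\Sigma(1)$. Any larger $n$ has the required property.
\end{pf}

Form the matrix whose columns are indexed by the basis of $V_B$, and whose rows give the coefficients of degree $<n$ of the $\varphi_P$ for $P\in\Sigma$. By Lemma \ref{zero-lem} it has an invertible square submatrix $\mathbf A$ of size $mB^s$. The entries lie in a number field $M$ which is independent of $B$. If $p>n$, they are $\iota$-integral and $p$ is unramified in $M$. Let $r(\iota)$ be the corank of $\mathbf A$ modulo $\iota$.

\begin{lem}\label{det-lem}
$\displaystyle\sum_{p>n}r_p\log p\ll mB^s\cdot BH$.
\end{lem}
\begin{pf}
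For $p>n$ we have $\ord_p(\iota\det\mathbf A)\geq r(\iota)$. By the product formula, it is enough to bound $\det\mathbf A$ at the other places.

Each $\mu_l$ is a product of at most $w'=s(w+\kappa)$ generators. If $n_1\geq n_2\geq\cdots\geq0$ have sum $\leq n$, then $n_i\leq n/i$. Hence the denominators $\prod d_{n_i}^k$ which arise from Lemma \ref{size-lem} all divide
\[
\Pi=\prod_{i\leq w'}d_{n/i}^{\,k},\qquad\text{and}\qquad\log\Pi\ll n(1+\log w)\ll BH .
\]
So at a finite place $v$, an entry in a row belonging to $P$ is bounded by
\[
|\Pi|_v^{-1}\prod_{i=1}^sC_v(P_i)^{w'}R_v(P_i)^n\max(1,|\la(P_i)|_v)^B .
\]
At an archimedean place, replace $|\Pi|_v^{-1}$ by $2^{sB}(n+1)^{w'}$. The sum of the logarithms of these bounds, with the weights $n_v$, is $\ll BH+O_\Sigma(1)\log B\ll BH$. We add this over the $mB^s$ rows. The number $(mB^s)!$ of terms in the determinant is negligible.
\end{pf}

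\begin{lem}\label{rank-lem}
Let $p>n$. Fix primitives $h_i$ at $\iota$ and a non-zero vector $(c_i)$. Let $\Sigma'\subset\Sigma$ consist of tuples $P$ such that each $P_i$ is ordinary at $p$, each $h_i$ is regular at $P_i$, and \eqref{rel-eq} holds. Then the rows belonging to $\Sigma'$ have rank
\[
\ll(B+pw)^sw^{3s-1}
\]
modulo $\iota$.
\end{lem}
\begin{pf}
We may assume $c_1=1$. Let $y_i$ denote the generator $y$ of the $i$-th factor. By Lemma \ref{red-lem} and \eqref{rel-eq}, the expansions at every $P\in\Sigma'$ satisfy
\[
y_1=h_1^*+\sum_{i\geq2}c_i(h_i^*-y_i)
\]
modulo $\iota$, in degrees $<n$. Substitute this into the basis of $V_B$. In each factor, substitute also $u_2=zu_1$ and the first two equations of Lemma \ref{red-lem}. The results do not depend on $P$. The rows in question are obtained by applying linear forms to these results, so it is enough to bound the dimension of their span.

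The results are Laurent polynomials of degree $O(w)$ in $3s-1$ variables, namely the $u_1$ and $z$ of each factor, and $y_2,\ldots,y_s$. Their coefficients lie in a tensor product of $s$ Riemann--Roch spaces. The $i$-th of these belongs to a divisor $B(\la)_\infty+w'\mathfrak d_i$, where $\mathfrak d_i$ bounds the poles of $x$, of $\vs_p$ and of the coefficients of $h_i^*$. Since $\deg\mathfrak d_i\ll p$, each space has dimension $\ll B+pw$.
\end{pf}

\subsection{Proof of Theorem \ref{main}}
(1) Let $f$ be the characteristic function of the degenerate embeddings. Given a large $X$, put $B=\lceil C_1Xw^{-1/s}\rceil$ with a constant $C_1$. If $n<p\leq X$ and $\iota$ is degenerate, then Lemma \ref{rank-lem} shows that the rank of $\mathbf A$ modulo $\iota$ is
\[
\ll(B^s+X^sw^s)w^{3s-1}\ll mB^s(w^{-s-1}+C_1^{-s}).
\]
As $w$ is large, a suitable choice of $C_1$ gives $r(\iota)\geq mB^s/2$. Lemma \ref{det-lem} now yields $\sum_{n<p\leq X}f_p\log p\ll BH$. The primes $p\leq n$ contribute $O(B)$. By \eqref{dens-eq} we get $\dens(f)\ll Hw^{-1/s}$, which is (1).

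\medskip

(2) Here $\omega(\Sigma)=|\Sigma|$, so $n|\Sigma|=mB+O_\Sigma(1)$. Thus $\mathbf A$ omits only $O_\Sigma(1)$ rows. For $n<p\leq X$, it contains at least $Z(\iota)mB-O_\Sigma(1)$ rows to which Lemma \ref{rank-lem} applies. These rows have rank $\ll(B+Xw)w^2$, and $m\asymp w^4$. Hence
\[
Z(\iota)\ll\frac{r(\iota)}{mB}+\frac1{w^2}+\frac X{Bw}.
\]
Summing over $p$ and using Lemma \ref{det-lem}, we obtain
\[
\frac1X\sum_{p\leq X}Z_p\log p\ll\frac{BH}X+\frac1{w^2}+\frac X{Bw}.
\]
The choice $B=\lceil X(Hw)^{-1/2}\rceil$ gives $\dens(Z)\ll(H/w)^{1/2}$, which is (2).\hfill$\square$

\section{Syntomic Regulators of Singular K3 Surfaces}
\subsection{Review from \cite{As2} and \cite{As3}}
Let $n\in\{2,3,4,6\}$, $\ul a=(\frac1n,\frac{n-1}n,\frac12)$ and $F=F_{\ul a}=\sum A^{(i)}t^i$. Let $p>3$, and let $\phi$ be the Frobenius of $W=W(\ol\F_p)$. The Dwork prime permutes the entries of $\ul a$, so
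\begin{equation}\label{Dw-eq}
F\equiv[F]_{<p}\cdot F^p\mod p .
\end{equation}
Let $\alpha\in W$ be such that $\alpha(1-\alpha)[F]_{<p}(\alpha)$ is a unit. Take $\sigma(t)=\phi(\alpha)\alpha^{-p}t^p$, and write $\cF_{\ul a}(\alpha)$ for $\cF^{(\sigma)}_{\ul a}(t)|_{t=\alpha}\in W$. For $n=2$ this number gives the regulator \eqref{intro-eq}. For $n=3,4,6$ it appears in the regulator formula \cite[Theorem 6.15]{As2} for three families of elliptic K3 surfaces.

All we need about $\cF_{\ul a}(\alpha)$ is Asakura's congruence \cite[Theorem 1.1]{As3} modulo $p$:
\begin{equation}\label{As-eq}
[F]_{<p}(\alpha)\,\cF_{\ul a}(\alpha)\equiv c_p-\frac1p\log\frac{\phi(\alpha)}{\alpha^p}+\sum_{0<i<p}\frac{A^{(i)}}i\alpha^i\mod p .
\end{equation}
Here $c_p\in\Z_p$ is a sum of $p$-adic digamma values and does not depend on $\alpha$.

We use the classical modular parametrization of $F$, which follows from Clausen's formula and \cite{BBG}. For $n=6$ put $t=1728/j$. For $n=2,3,4$ let $l=4,3,2$ respectively, and put
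\[
t=\frac{4v}{(1+v)^2},\qquad v=l^{6/(l-1)}\left(\frac{\eta(l\tau)}{\eta(\tau)}\right)^{24/(l-1)},
\]
where $\eta$ is now Dedekind's function. Then $t\in q\,\Z[\frac16][[q]]^\times$ is a modular function, and $F(t)^2$ is a modular form of weight $4$.

A {\it CM value of discriminant $D$} is a number $\alpha=t(\tau)\neq0,1,\infty$ with $\tau$ imaginary quadratic of discriminant $D$. For $n=2$ these are exactly the $\alpha$ for which $X_\alpha$ is singular. Indeed, over $\C$ the transcendental part of $X_\alpha$ is that of the square of the elliptic curve $E_\alpha$ of \cite[\S\S6.2--6.3]{As2}, and $j(E_\alpha)=64(4-\alpha)^3/\alpha^2=j(2\tau)$.

\subsection{Non-vanishing of the regulators}
\begin{thm}\label{K3-thm}
Let $\alpha$ be a CM value of discriminant $D$. Then $\cF_{\ul a}(\iota\alpha)$ is defined for all large $p$ split in $\Q(\sqrt D)$. The set of such $\iota$ for which it is not a unit has density $\ll_\ve|D|^{-1/16+\ve}$.
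\end{thm}
\begin{pf}
Take $\cK=\Q(\la,t,F(t)/e^2)$, $k=4$ and $b=1$. Then $F=F(t)$ is a form of weight $2$ in the sense of \S\ref{form-sect}, and
\[
g:=F\cdot\theta t/t
\]
is a form of weight $4$. It is not exact, since its $q$-expansion has constant term $1$.

Let $\Psi(t,j)=0$ be the irreducible equation over $\Z$ between $t$ and $j$, and let $\Psi_1,\Psi_2$ be the partial derivatives of $\Psi$. We shrink $Y$ so that $t$, $1-t$, $F^\circ$, $j$, $j-1728$ and $\Psi_1(t,j)$ are units on it. By \eqref{Dw-eq} we have $[F]_{<p}(t)=(F^\circ)^{1-p}A_p^2$. Since the left side is a polynomial in $t$ which represents a power of the Hasse invariant, $\cF_{\ul a}(\iota\alpha)$ is defined at the large split primes. For the estimate we may discard finitely many $\alpha$, so we assume that $\alpha=t(P)$ for a CM point $P\in Y(\ol\Q)$. We put $e(P)=1$.

We first express the logarithm in \eqref{As-eq} as the value of a rational function. For a lift $\phi$ of Frobenius, write $\delta u=(\phi(u)-u^p)/p$. We use this both in $W$ and in $\Z_p((q))$, where $\phi(q)=q^p$. The theory of the Deligne--Tate map (\cite[\S\S7--8]{Dw}, \cite[Chapter 3]{Ka1}) provides $\delta_p\in\F_p(j)$ with the following properties.
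\begin{itemize}
\item It has a pole of order $\leq p$ at infinity, at most simple poles at the supersingular values, and no other poles.
\item One has $\delta j\equiv\delta_p(j)$ modulo $p$, both for the $q$-expansion of $j$ and for the invariant of the canonical lift of any ordinary elliptic curve.
\end{itemize}
At a large split prime, $\iota j(P)$ is such an invariant. In either ring, applying $\phi$ to $\Psi(t,j)=0$ gives
\[
\Psi_1(t,j)^p\,\delta t+\Psi_2(t,j)^p\,\delta j+\Psi^{(p)}(t,j)\equiv0\mod p,
\]
where $\Psi^{(p)}(U,V)=(\Psi(U^p,V^p)-\Psi(U,V)^p)/p$. It follows that the series $\beta:=\delta t/t^p$ modulo $p$ is an element of $\cK_\iota$ of degree $O(p)$. It is regular at $P$, and
\[
\beta(P)\equiv\frac{\delta(\iota\alpha)}{(\iota\alpha)^p}\equiv\frac1p\log\frac{\phi(\iota\alpha)}{(\iota\alpha)^p}.
\]

Now put
\[
G:=c_p-\beta+\sum_{0<i<p}\frac{A^{(i)}}it^i,\qquad h:=\frac{F\,G}{[F]_{<p}(t)}=F^pG .
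\]
Then $h$ is a form modulo $\iota$ of weight $2$, and $\deg h^\circ=O(p)$. By \eqref{As-eq}, it vanishes at $P$ if and only if $\cF_{\ul a}(\iota\alpha)$ is not a unit. The logarithmic derivative of $t(q^p)=t^p+p\,\delta t$ gives $(\theta t/t)^p=\theta t/t+\theta\beta$ modulo $p$. Therefore
\[
\theta h=F^p\left([F]_{<p}(t)\frac{\theta t}t-\frac{\theta t}t-\theta\beta\right)=g-g^p .
\]
So $\theta^2h=\theta g$, and $h$ is a primitive of $g$.

Choose one Galois conjugate of $P$ above each conjugate of $\alpha$. Divide these $[\Q(\alpha):\Q]$ points into at most $\kappa$ sets on which $\la$ is injective, and apply Theorem \ref{main} (2) to each set. For every $\iota$, the number of chosen points at which $h$ vanishes equals the number of embeddings of $\Q(\alpha)$ in $\ol\Q_p$ which give a non-unit. The theorem follows from \eqref{CM-eq}.
\end{pf}

Together with \eqref{intro-eq}, this gives the following.

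\begin{cor}
Let $X_\alpha$ be singular, with $\alpha$ of discriminant $D$. The split primes $p$ for which $\langle\reg(\Ross),\eta\rangle$ is non-zero at more than half of the embeddings $\Q(\alpha)\to\ol\Q_p$ have lower density at least $\frac12-O_\ve(|D|^{-1/16+\ve})$.
\end{cor}

\section{Non-critical Values of $p$-adic $L$-functions}\label{L-sect}
\subsection{Review of Katz's construction}
Let $K\subset\C$ be an imaginary quadratic field of discriminant $D_K$, and let $\wh K$ be its ring of finite adeles. A Hecke character of type $(a,b)$ is a homomorphism $\psi:\wh K^\times\to\ol\Q^\times$ with open kernel such that $\psi(\gamma)=\gamma^a\bar\gamma^b$ for $\gamma\in K^\times$. Fix such a $\psi$ with $a\geq2$ and $b\geq1$, and put $k=a+b$. Fix a prime $\ell$, and let $S$ be the set of rational primes which divide $2\ell D_K$ or the norm of the conductor of $\psi$. We write
\[
\cO=\Z+\ell^r\cO_K,\qquad G_r=\operatorname{Pic}\cO=\wh K^\times/K^\times\wh\cO^\times .
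\]
Let $\chi$ be a character of $G_r$ and let $p\notin S$ be split in $K$. We denote by $L_\iota(\psi\chi)$ the value of Katz's $p$-adic $L$-function at the $\iota$-adic avatar of $\psi\chi$, with the Euler factors above $S$ removed (\cite{Ka2}, \cite[II.4.14]{dS}). The removed factors are integral, so the following theorem also holds for the primitive values.

\begin{thm}\label{L-thm}
For every $\ve>0$ there is $r_0$ with the following property. Let $\mathscr X$ be a finite set of ring class characters of conductors $\ell^r$ with $r\geq r_0$. Then the split primes $p$ such that $L_\iota(\psi\chi)$ is a non-unit for some $\chi\in\mathscr X$ and some $\iota:\ol\Q\to\ol\Q_p$ have upper density $<\ve$.
\end{thm}

We recall what we need of the construction. Fix $\Omega\in\C^\times$ and a Galois number field $M_1$, containing $K$ and the values of $\psi$, over which $(\C/\Omega\cO_K,dz)$ is defined. Let $\Phi:\wh K\to\ol\Q$ be locally constant with compact support. For an idele $\fa$, put $\Phi_\fa(u)=\Phi(\fa^{-1}u)$. For $m\geq0$, the Eisenstein--Kronecker number
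\[
\cE_m(\Phi):=\frac{(k)_m}{\Omega^{k+2m}}\left(\frac{2\pi}{\sqrt{|D_K|}}\right)^m
\sum_{\gamma\in K^\times}\Phi(\gamma)\frac{\bar\gamma^m}{\gamma^{k+m}}
\]
is algebraic. Let $\Lambda=\Z\gamma_1+\Z\gamma_2\subset K$ be a lattice with $\mathrm{Im}(\gamma_1/\gamma_2)>0$, and let $\Nm\Lambda$ be its covolume relative to $\cO_K$. Suppose that $\Phi$ is supported on $\wh\Lambda$ and invariant under $N\wh\Lambda$, where $4|N$. Then
\[
g_{\Phi,\Lambda}(\tau):=(2\pi i)^{-k}\sum_{(n_1,n_2)\neq0}\frac{\Phi(n_1\gamma_1+n_2\gamma_2)}{(n_1\tau+n_2)^k}
\]
is a modular form on $\Gamma(N)$ with algebraic coefficients. Let $P_\Lambda$ be the CM point $\tau=\gamma_1/\gamma_2$, with $e(P_\Lambda)=2\pi i\,e(\tau)/(\Omega\gamma_2)$. We use three standard facts (\cite{Ka2}, \cite[II.3--II.4]{dS}).

\begin{description}
\item[(E1)] For large split $p$ and all $m$, one has $\cE_m(\Phi)\equiv(\Nm\Lambda)^m(\theta^mg_{\Phi,\Lambda})(P_\Lambda)$ modulo $\iota$. This is Katz's comparison of $\theta$ with the Maass--Shimura operator.
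\item[(E2)] Let $\sigma\in\Gal(\ol\Q/M_1)$ act on the torsion of $\C/\Omega\cO_K$ through $u\in\wh\cO_K^\times$. If $\Phi$ has values in $M_1$, then $\cE_m(\Phi)^\sigma=\cE_m(\Phi_u)$.
\end{description}
From now on let $\Phi(u)=\psi(u_S)$ if $u\in\wh\cO$ and its $S$-component $u_S$ lies in $\cO_S^\times$, and let $\Phi(u)=0$ otherwise. Put $m=p-1-b$.
\begin{description}
\item[(E3)] For large split $p$, the value $L_\iota(\psi\chi)$ is congruent modulo the maximal ideal to a unit times
\begin{equation}\label{L-eq}
\sum_{\fa\in G_r}\psi\chi(\fa)\,\cE_m(\Phi_\fa)\mod\iota .
\end{equation}
Each term, modulo $\iota$, does not depend on the representative $\fa$, taken to be a unit at $p$.
\end{description}
The last fact is the Kummer congruence for Katz's measure on $\Z_p^\times\times\Z_p^\times$, as $x^ay^b\equiv x^{k+m}y^{-m}$ modulo $p$.

Apply (E2) to \eqref{L-eq} and change the variable from $\fa$ to $u\fa$. For $\sigma\in\Gal(\ol\Q/M_1)$, we get
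\begin{equation}\label{Gal-eq}
L_{\iota\sigma}(\psi\chi)\text{ is a unit}\quad\Longleftrightarrow\quad L_\iota(\psi\chi^\sigma)\text{ is a unit}.
\end{equation}

\subsection{Two lemmas on ring class groups}
One has $|G_r|\asymp\ell^r$, and the kernel of $G_r\to G_2$ is a cyclic $\ell$-group. For $r>2$, a character of conductor exactly $\ell^r$ is faithful on this subgroup. Hence its kernel has bounded order, and the characters of conductor $\ell^r$ form a bounded number of orbits under $\Gal(\ol\Q/M_1)$.

For $\delta\in G_r$, let $\nu(\delta)$ be the least norm of an invertible ideal of $\cO$ in the class $\delta$. The function $\nu$ is submultiplicative, and $\nu(\delta^{-1})=\nu(\delta)$. The number $\nu(\delta/\delta')$ is the least degree of an isogeny between the elliptic curves given by $\delta$ and $\delta'$.

\begin{lem}\label{gap-lem}
Let $\delta\in G_r$ have order $i$. Then either $\nu(\delta)\geq\ell^{r/(2i)}$, or $\delta$ contains an invertible ideal of norm $\leq i^2|D_K|$ supported on the primes dividing $\ell D_K$.
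\end{lem}
\begin{pf}
Let $\fa$ be an ideal of least norm in $\delta$, and suppose that its norm is $<\ell^{r/(2i)}$. An element of $\cO\setminus\Z$ has norm $\geq\frac34\ell^{2r}$, so $\fa^i$ is generated by a rational integer. By minimality, $\fa$ is not divisible by any rational prime. Hence at a prime other than $\ell$, the ideal $\fa$ is either trivial or a ramified prime.

Write $\cO_K=\Z[\vartheta]$, and let $\beta=x+y\ell^r\vartheta$ generate $\fa$ at $\ell$, with $x,y\in\Z_\ell$. Suppose that $\beta$ is not a unit. Then $\ell|x$, and $y$ is a unit by minimality. The norm of $\beta$ is congruent to $x^2$ modulo $\ell^r$. So it has valuation $2c$, where $c=\ord_\ell x<r/4$. Now
\[
(\beta/x)^i\equiv1+iyx^{-1}\ell^r\vartheta\mod\ell^r\cO_{K,\ell}.
\]
This element is a unit of $\cO_{K,\ell}$ which lies in $\Q_\ell^\times\cO_\ell^\times$, so it lies in $\cO_\ell$. Therefore $\ell^c$ divides $i$.
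\end{pf}

Let $T_n$ be the correspondence on $\C^s$ given by cyclic isogenies of degree $n$ in every coordinate. We use the following theorem of Edixhoven \cite[Theorem 4.1]{Ed}. Let $Z\subset\C^s$ be an irreducible subvariety which contains a point whose coordinates are singular moduli. Suppose that $Z\subset T_nZ$ for some $n>1$ all of whose prime factors exceed $3$ and $\deg Z$. Then $Z$ is special. In particular, if $Z\neq\C^s$, then either some coordinate is constant on $Z$, or the projection of $Z$ to some two coordinates is a modular curve.

\begin{lem}\label{AO-lem}
Let $\delta_1,\ldots,\delta_s\in G_r$. Suppose that a non-zero polynomial of degree $d$ vanishes at $(j(\delta_1\fb),\ldots,j(\delta_s\fb))$ for all $\fb\in G_r$. Then one of the numbers $|G_r|$ and $\nu(\delta_i/\delta_{i'})$, $i\neq i'$, is at most $(3d)^c$. Here $c$ depends only on $K$, $\ell$ and $s$.
\end{lem}
\begin{pf}
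These points are the conjugates over $K$ of $J=(j(\delta_i))_i$, so the polynomial can be taken over $K$. Say that an irreducible proper subvariety $Z\ni J$ over $\ol\Q$ has {\it complexity} $\leq C$, where $C\geq3$, if its degree and the number of its conjugates over $K$ are at most $C$. There is such a $Z$ of complexity $\leq3d$.

Let $Z$ have complexity $\leq C$. The image in $G_r$ of its stabilizer in $\Gal(\ol\Q/K)$ has index $\leq C$. Take the first $C+1$ split primes larger than $\max(C,\ell)$, and a prime ideal above each. Two of these ideals, say $\mathfrak l_1$ and $\mathfrak l_2$, lie in the same coset of the image. So the conjugate of $J$ by the class of $\mathfrak l_1\ol{\mathfrak l}_2$ lies on $Z$. Hence $J\in T_nZ$, where $n=\Nm(\mathfrak l_1\mathfrak l_2)\leq C^{O(1)}$.

If $Z\not\subset T_nZ$, replace $Z$ by a component of $Z\cap T_nZ$ through $J$. This lowers the dimension. By B\'ezout's theorem, the degrees of all the components of the intersection have sum $C^{O(1)}$. So the new complexity is $C^{O(1)}$.

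After at most $s$ steps we have $Z\subset T_nZ$, with complexity $C\leq(3d)^c$. Then $Z$ is special. If a coordinate is constant on $Z$, some $j(\delta_i)$ has at most $C$ conjugates over $K$, so $|G_r|\leq C$. Otherwise two coordinates of $J$ lie on a modular curve of degree $\leq C$, so $\nu(\delta_i/\delta_{i'})\leq C$.
\end{pf}

\subsection{Proof of Theorem \ref{L-thm}}
{\it Step 1: a relation of bounded length.} Let $Q$ be the product of the primes which divide some $|G_r|$, and put $\Z_Q=\prod_{l|Q}\Z_l$. Let $f$ be a common multiple of $[M_1:\Q]$ and $|(\Z/4Q)^\times|$. For a positive power $t$ of $Q$, call $p\nmid 2Q$ {\it generic} if $\ord_l(p^f-1)\leq\ord_lt$ for all $l|Q$. For such $p$, the closed subgroup of $\Z_Q^\times$ generated by $p^f$ contains $1+t\Z_Q$. By Dirichlet's theorem, we can fix $t$ so that the non-generic primes have density $<\ve/2$. Below, ``bounded'' means bounded in terms of $\psi$, $\ell$ and $t$.

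Fix $\chi$ of conductor $\ell^r$ with $r$ large. Call $\iota$ {\it bad} if $p$ is split, generic and large in terms of $\chi$, and $L_\iota(\psi\chi)$ is not a unit. Let $\iota$ be bad. The $f$-th power of a Frobenius element at $\iota$ fixes $M_1$ and preserves the valuation defined by $\iota$. Applying \eqref{Gal-eq} to its powers, we find that
\begin{equation}\label{orbit-eq}
L_\iota(\psi\chi^{1+ti})\text{ is a non-unit for all }i\in\Z .
\end{equation}
By \eqref{Gal-eq} again, $\iota\sigma$ is bad for every $\sigma\in\Gal(\ol\Q/M_1(\mu_t))$. Thus if one embedding above $p$ is bad, then a proportion at least $[M_1(\mu_t):\Q]^{-1}$ of them is bad.

The group $\cD=\ker\chi^t\subset G_r$ has bounded order, and the $\chi^{ti}$ are all the characters of $G_r/\cD$. By \eqref{orbit-eq}, (E3) and Fourier inversion, we get
\begin{equation}\label{short-eq}
\sum_{\fa\in\fb\cD}\psi\chi(\fa)\,\cE_m(\Phi_\fa)\equiv0\mod\iota\qquad\text{for all }\fb\in G_r .
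\end{equation}

\medskip\noindent
{\it Step 2: grouping the terms.} Since $r$ is large, Lemma \ref{gap-lem} shows that the classes in $\cD$ with bounded $\nu$ form a subgroup $\cD_0$. On $\cD\setminus\cD_0$ we have $\nu\geq\ell^{r/(2|\cD|)}$. Represent the classes of $\cD_0$ by ideles $\beta\in\wh\cO$ of bounded norm which are trivial outside $S$, with $\beta=1$ for the trivial class. Let $\delta_1,\ldots,\delta_s$ be ideles representing $\cD/\cD_0$, and put
\[
\Phi':=\sum_\beta\psi\chi(\beta)\Phi_\beta .
\]
Then \eqref{short-eq} becomes
\begin{equation}\label{short-eq2}
\sum_{i=1}^s\psi\chi(\delta_i)\,\cE_m(\Phi'_{\delta_i\fb})\equiv0\mod\iota\qquad\text{for all }\fb\in G_r .
\end{equation}

The function $\Phi'$ is supported on $\wh\cO$. It is invariant under $N\wh\cO$ for some $N$, divisible by $4$ and independent of $\chi$. Its values lie in a finite set independent of $\chi$, because $\chi(\beta)\in\mu_t$ and $\beta$ has bounded norm. For each $\fc=\delta_i\fb$, take the lattice $\Lambda(\fc)=K\cap\fc\wh\cO$ with any oriented basis, and put $g_\fc=g_{\Phi'_\fc,\Lambda(\fc)}$. All the $g_\fc$ then lie in one finite set of modular forms on $\Gamma(N)$, independent of $\chi$.

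We check that $g_\fc\neq0$. Choose a primitive vector $\gamma\in\Lambda(\fc)$ such that $(\gamma\fc^{-1})_S\in\cO_S^\times$. The constant term of $g_\fc$ at the cusp given by $\gamma$ is a non-zero multiple of
\[
\sum_{n\neq0}\Phi'(n\gamma\fc^{-1})\,n^{-k}.
\]
If $\Phi_\beta(n\gamma\fc^{-1})\neq0$, then $\beta\cO_S=n\cO_S$. So the class of $\beta$ is trivial, $\beta=1$, and $n$ is prime to $S$. The sum is therefore a root of unity times $\sum\psi(n_S)n^{-k}$, taken over the $n$ prime to $S$. Here the $\psi(n_S)$ are roots of unity, and $\psi((-1)_S)=(-1)^k$. The absolute value of the sum is thus at least $2(2-\zeta(k))>0$.

\medskip\noindent
{\it Step 3: applying Theorem \ref{main}.} Let $Y$ be as in Lemma \ref{prim-lem} for the level $N$. For large $r$ it contains all the points $P_{\Lambda(\fc)}$. Consider the set of tuples
\[
\Sigma_0=\{(P_{\Lambda(\delta_1\fb)},\ldots,P_{\Lambda(\delta_s\fb)})\mid\fb\in G_r\}.
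\]
Taking the norm turns a polynomial relation among the values of $\la$ into one among the values of $j$, and multiplies the degree by at most a constant. So Lemma \ref{AO-lem} gives $\omega(\Sigma_0)\gg\ell^{c_1r}$, with $c_1>0$ independent of $\chi$.

Divide $\Sigma_0$ into a bounded number of parts according to the tuple of forms $(g_{\delta_1\fb},\ldots,g_{\delta_s\fb})$. Since $\omega$ is subadditive under unions, one part $\Sigma$ has $\omega(\Sigma)\gg\ell^{c_1r}$. By \eqref{CM-eq}, we have $H(\Sigma)=\ell^{o(r)}$. Let $g_1,\ldots,g_s$ be the forms belonging to $\Sigma$. By Lemma \ref{prim-lem} they are not exact, and $h_i=\theta^mg_i$ is a primitive of $g_i$. By (E1) and \eqref{short-eq2}, every bad $\iota$ is degenerate for $\Sigma$, with the coefficients $\psi\chi(\delta_i)(\Nm\delta_i)^m$. Here we have cancelled the factor $\Nm\Lambda(\fb)^m$, which is common to all $i$.

The tuple $(g_i)$ belongs to a fixed finite set, so the constant in Theorem \ref{main} (1) is independent of $\chi$. The bad embeddings therefore have density $\ll\ell^{-c_2r}$ with $c_2>0$. By Step 1, the same bound holds for the upper density of the primes above which some embedding is bad.

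By \eqref{Gal-eq}, this set of primes depends, up to finitely many elements, only on the orbit of $\chi$ under $\Gal(\ol\Q/M_1)$. There are boundedly many orbits for each $r$. So the exceptional primes for $\mathscr X$ have upper density at most
\[
\frac\ve2+O\Big(\sum_{r\geq r_0}\ell^{-c_2r}\Big),
\]
which is $<\ve$ if $r_0$ is large.\hfill$\square$

\end{document}
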